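# Harnack inequalities of every power for functional SDEs with bounded memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** For functional SDEs with multiplicative noise, Wang's dimension-free Harnack inequality has been known only for powers $p$ above a threshold that depends on the noise. We prove it for every $p>1$. The coefficients need only be Hölder continuous of order greater than $1/2$. As $p\downarrow1$ the exponent in the inequality grows like $(p-1)^{-\alpha}$, where $\alpha=(\kappa+\sqrt{\kappa^2-1})^2$ and $\kappa$ is the ellipticity ratio, and we show that this rate is optimal. For additive noise, the setting of Es-Sarhir, von Renesse and Scheutzow, we determine the optimal constant exactly.

## 1. Introduction and results

Fix $r\ge0$. Let $\mathcal C=C([-r,0];\mathbb R^d)$ with the supremum norm $\|\cdot\|$, and write $X_t=X(t+\cdot)\in\mathcal C$. We consider

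$$dX(t)=[v(X(t))+Z(X_t)]\,dt+\sigma(X(t))\,dW(t),\qquad X_0=x\in\mathcal C, \tag{1}$$

and put $P_Tf(x)=\mathbb Ef(X_T)$. We look for inequalities

$$(P_Tf(y))^p\le P_T(f^p)(x)\,e^{H}\qquad\text{for all bounded measurable }f\ge0. \tag{2}$$

Throughout, $T>r$, $p>1$ and $q=p/(p-1)$. By density in $L^p$ of the sum of the two transition laws, it suffices to prove (2) for bounded continuous $f$ with $\inf f>0$. If $\sigma$ depends on the past, (2) fails in general, because the transition laws can be mutually singular [5].

Let $\gamma\in(\frac12,1]$ and $w(z)=\max\{z,z^\gamma\}$. We assume that $v$ is continuous and that the following hold for all $a,b\in\mathbb R^d$ and $x,y\in\mathcal C$.

- **(H1)** $2\langle v(a)-v(b),a-b\rangle+\|\sigma(a)-\sigma(b)\|_{HS}^2\le Kw(|a-b|)^2$ and $\|\sigma(a)-\sigma(b)\|_{op}^2\le Kw(|a-b|)^2$.
- **(H2)** $|Z(x)-Z(y)|\le L\,w(\|x-y\|)$.
- **(H3)** $\lambda^2I\le\sigma(a)\sigma(a)^*\le\Lambda^2I$, where $0<\lambda<\Lambda$.

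Then (1) has a global weak solution, unique in law (see §2.5).

### Previous results

**Additive noise.** For $\sigma=I$, dissipative $v$ and $L$-Lipschitz $Z$, Es-Sarhir, von Renesse and Scheutzow [5] proved (2) with

$$H_{\rm ERS}=q\inf_{0<s\le T-r}\Big\{\frac{|x(0)-y(0)|^2}{s}+(s+r)L^2\|x-y\|^2\Big\}.$$

**Multiplicative noise without memory.** Wang's original inequality [12] holds for all $p>1$, but needs a curvature bound involving second derivatives of $\sigma$. Under Lipschitz-type conditions, Wang [13] proved (2) for $p>(1+\delta_0/\lambda)^2$, where $\delta_0$ controls the oscillation of $\sigma$.

**Multiplicative noise with memory.** The assumptions of Wang and Yuan [14], for autonomous deterministic coefficients, are equivalent to (H1)–(H3) with $\gamma=1$. Their Theorem 4.1 gives (2) with

$$H=C(p)\Big(1+\frac{|x(0)-y(0)|^2}{T-r}+\|x-y\|^2\Big),\qquad\text{provided } p>(1+K_2/\lambda)^2 .$$

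Here $K_2$ satisfies $\|\sigma(a)-\sigma(b)\|_{op}\le K_2(1\wedge|a-b|)$.

**Less regular coefficients.** For functional equations with coefficients of log-Lipschitz type, Shao, Wang and Yuan [10] proved the weaker log-Harnack inequality. They state that they could not derive (2). Other extensions, such as [7, 9], treat rougher drifts by Zvonkin's transformation and assume more regularity of $\sigma$. Those drifts are not covered here. To my knowledge, these works do not remove the threshold on $p$.

### New results

Put

$$\kappa=\Lambda/\lambda,\qquad \alpha=\big(\kappa+\sqrt{\kappa^2-1}\,\big)^2 .$$

**Theorem 1.** *Assume (H1)–(H3). There is a constant $C=C(K,L,r,\gamma,\lambda,\Lambda)$, independent of the dimension, such that for every $p>1$, $T>r$, $x,y\in\mathcal C$ and bounded measurable $f\ge0$,*

$$(P_Tf(y))^p\le P_T(f^p)(x)\exp\Big\{C\,q^{\alpha}\Big(\frac{|x(0)-y(0)|^2}{T-r}+w(\|x-y\|)^2\Big)\Big\}.$$

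This removes both the threshold on $p$ and the additive term $1$ in [14]. It also removes the threshold of [13] for bounded Lipschitz $\sigma$, and it gives (2) for functional equations with log-Lipschitz or Hölder coefficients. By duality, the exponent bounds the Rényi divergence of order $q$ between the two transition laws, for every $1<q<\infty$.

For additive noise the exponent is proportional to $q$. The faster growth $q^\alpha$ in Theorem 1 cannot be avoided, even without memory.

**Theorem 2.** *Fix $K>0$, $\lambda=1$, $\Lambda=\kappa>1$, $T=r+1$ and $1<p\le1+\alpha$. Consider all equations (1) in $\mathbb R^2$ with $Z=0$ and constant $v$ that satisfy (H1) with $\gamma=1$ and (H3). If (2) holds for all of them with $H=c_p\|x-y\|^2$, then*

$$c_p\ge\frac{p}{2e(1+\alpha)}\,q^\alpha .$$

Finally we return to the setting of [5]. For a continuous $g:[-r,0]\to[0,\infty)$, let $\mathcal A(g)$ be the set of continuous $h:[-r,T]\to\mathbb R$ such that $h=g$ on $[-r,0]$, $h|_{[0,T]}\in H^1$, and $h=0$ on $[T-r,T]$. Define

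$$\Phi(h)=\int_0^T\big(L\|h_t\|-\dot h(t)\big)_+^2\,dt,\qquad \mathcal J_T(g)=\inf\{\Phi(h):h\in\mathcal A(g),\ h\ge0\}.$$

This is a scalar deterministic convex problem.

**Theorem 3.** *Let $\sigma=I$ and $L>0$.*

*(a) If $v$ is continuous and dissipative and $Z$ is $L$-Lipschitz, then (2) holds with $H=\frac q2\mathcal J_T(g)$, where $g(t)=|x(t)-y(t)|$.*

*(b) This constant is optimal for every $p$, $T$ and $g$. Precisely, for $d=2$, $x=0$ and $y=(g,0)$, no smaller $H$ works for all such $v$ and $Z$.*

Testing with $h(t)=g(0)(1-t/s)_+$ for $t\ge0$ gives

$$\mathcal J_T(g)\le \frac{g(0)^2}{s}+2Lg(0)\|g\|+(s+r)L^2\|g\|^2 .$$

Hence $\frac q2\mathcal J_T(g)\le H_{\rm ERS}-\frac q2rL^2\|x-y\|^2$. So the constant of [5] is strictly improved whenever $r>0$ and $x\ne y$.

### Method and credit

The threshold in [13, 14] comes from estimating moments of a single Girsanov density. We instead let the coupling depend on $f$, through the optimal drift in the variational formula of Föllmer and Boué–Dupuis [6, 1]; see also [8]. Optimality forces this drift to have little energy near time zero. We couple the two solutions during that short initial period.

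The singular attracting drift is adapted from [13]. Giving one process the memory drift of the other is the idea of [5]. That optimal trajectories cannot concentrate their energy is an idea from the regularity theory of Hamilton–Jacobi equations, due to Cardaliaguet and Cannarsa–Cardaliaguet [3, 2]. The power-law curve in §3 is modelled on an example in [2].

We will use the parameters

$$\theta=\frac1\alpha\in(0,1),\qquad \beta=\frac{1-\theta}2\in\Big(0,\frac12\Big).$$

Since $\sqrt\theta+1/\sqrt\theta=2\kappa$, they satisfy

$$\kappa^2=\frac{(1-\beta)^2}{1-2\beta}. \tag{3}$$

## 2. Proof of Theorem 1

Until §2.5 we assume in addition that $v$ and $\sigma$ are locally Lipschitz and that $Z$ is Lipschitz. These Lipschitz constants enter no estimate. By (H1), $\langle v(a),a\rangle$ is bounded above by a multiple of $1+|a|^2$. So (1) has a pathwise unique global strong solution.

Constants $C$ depend only on $K,L,r,\gamma,\lambda,\Lambda$. All of them stay bounded when $\lambda$ ranges over a compact subset of $(0,\Lambda)$.

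If $x=y$, the theorem is Jensen's inequality. So fix $x\ne y$ and put

$$\delta=\|x-y\|,\qquad \varepsilon=w(\delta),\qquad S=\min\{T-r,\ \delta^2/\varepsilon^2\}\le1 .$$

The function $w$ is increasing, $w(z)/z$ is nonincreasing, and $w(z)/z^\gamma$ is nondecreasing. Therefore

$$w(z)\le\max\{\varepsilon,\,z/\sqrt S\},\qquad w(lz)\le l^\gamma w(z)\quad(0\le l\le1). \tag{4}$$

### 2.1. The optimal drift

Fix a bounded measurable $f$ with $\inf f>0$. Let $Y$ solve (1) from $y$, and work with the augmented filtration of $W$. Define $d\mathbb Q=f(Y_T)\,d\mathbb P/P_Tf(y)$.

The density martingale $M$ lies between two positive constants. Hence $dM=M\langle u,dW\rangle$ for a progressive process $u$ that is square integrable under both measures. The process $B=W-\int_0^\cdot u\,dt$ is a $\mathbb Q$-Brownian motion, and

$$dY(t)=[v(Y(t))+Z(Y_t)+\sigma(Y(t))u(t)]\,dt+\sigma(Y(t))\,dB(t).$$

In §§2.1–2.4, $\mathbb E$ denotes expectation under $\mathbb Q$ and $\|\cdot\|_2$ is the $L^2(\mathbb Q)$ norm. We write $\|c\|_{\mathcal H}^2=\mathbb E\int_0^T|c|^2dt$ and set

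$$n(t)=\|u(t)\|_2,\qquad m(t)=\int_0^tn,\qquad \mathcal E(t)=\int_0^tn^2,\qquad A^2=\mathcal E(T).$$

Note that $m(t)^2\le t\,\mathcal E(t)$. Since $\log M_T=\int_0^T\langle u,dB\rangle+\frac12\int_0^T|u|^2dt$,

$$\log P_Tf(y)=\mathbb E\log f(Y_T)-\tfrac12A^2. \tag{5}$$

Call a progressive process $c$ with $\|c\|_{\mathcal H}<\infty$ *admissible from $z\in\mathcal C$* if some continuous adapted process $X$ satisfies

$$dX(t)=[v(X(t))+Z(X_t)+\sigma(X(t))c(t)]\,dt+\sigma(X(t))\,dB(t),\qquad X_0=z,\quad X_T=Y_T .$$

**Lemma 4.** *If $c$ is admissible from $z$, then for every $p\ge1$,*

$$p\log P_Tf(y)-\log P_T(f^p)(z)\le\tfrac12\big(\|c\|_{\mathcal H}^2-pA^2\big).$$

*In particular, every $c$ admissible from $y$ satisfies $\|c\|_{\mathcal H}\ge A$.*

*Proof.* Let $c^j$ equal $c$ until $\int_0^t|c|^2$ reaches $j$, and zero afterwards. By Girsanov's theorem, $B+\int_0^\cdot c^jdt$ is a Brownian motion under an equivalent measure. Let $X^j$ be the solution of (1) from $z$ driven by it. Jensen's inequality gives

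$$\begin{aligned}\log P_T(f^p)(z)&=\log\mathbb E\Big[f^p(X^j_T)\,e^{-\int_0^T\langle c^j,dB\rangle-\frac12\int_0^T|c^j|^2dt}\Big]\\&\ge p\,\mathbb E\log f(X_T^j)-\tfrac12\|c\|_{\mathcal H}^2 .\end{aligned}$$

By pathwise uniqueness, $X^j_T=X_T=Y_T$ on the event $\{\int_0^T|c|^2<j\}$. Let $j\to\infty$ and use (5). The last assertion is the case $z=y$, $p=1$. ∎

### 2.2. Two couplings

**Lemma 5.** *Let $0<s\le S$, $\tau=s/S$ and $e_0=\varepsilon A+\varepsilon^2$.*

*(i) Let $\phi(t)=(t/s)^\beta$ and $J=\int_0^s((\phi m)')^2dt$. There is a $c$ admissible from $y$ with*

$$\|c\|_{\mathcal H}^2-A^2\le\kappa^2J-\mathcal E(s)+C\big(A\sqrt{\tau\mathcal E(s)}+e_0\big).$$

*(ii) There is a $c$ admissible from $x$ with*

$$\|c\|_{\mathcal H}^2-A^2\le C\Big(\mathcal E(s)+\tau A^2+\frac{|x(0)-y(0)|^2}s+e_0\Big).$$

*Proof.* In case (i) take $z=y$. In case (ii) take $z=x$ and $\phi(t)=t/s$, and define $J$ by the same formula. Put $\rho=|z(0)-y(0)|$.

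In both cases $\int_0^s t\dot\phi^2dt\le\frac12$. Together with $m(t)^2\le t\,\mathcal E(s)$ for $t\le s$, this gives $J\le4\mathcal E(s)$.

The function $\chi=(1-\phi)^{2\gamma-2}$ is nondecreasing on $[0,s)$. Since $1-\phi(t)\ge\beta(1-t/s)$ and $\gamma>\frac12$, we have $\int_0^s\chi\le Cs$. It follows that

$$\int_0^t\chi\le Ct\qquad(0\le t\le s). \tag{6}$$

*Step 1: construction.* On $[0,s)$ solve

$$dX(t)=[v(X(t))+Z(Y_t)+k(t)]\,dt+\sigma(X(t))\,dB(t),\qquad X_0=z,$$

where

$$k(t)=\phi(t)\sigma(Y(t))u(t)+\dot\phi(t)R(t),\qquad R(t)=\frac{Y(t)-X(t)}{1-\phi(t)} .$$

This is an SDE without delay in the unknown $X$. The added drift is affine in $X(t)$, with adapted coefficients that are a.s. integrable on compact subsets of $[0,s)$. So there is a unique solution on $[0,s)$.

The terms containing $\dot\phi$ cancel in the equation for $R$:

$$dR=\Big[\frac{v(Y)-v(X)}{1-\phi}+\sigma(Y)u\Big]dt+\frac{\sigma(Y)-\sigma(X)}{1-\phi}\,dB .$$

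By Itô's formula, (H1) and (4),

$$d|R|^2\le\big[K\chi(\varepsilon^2+|R|^2/S)+2\Lambda|R||u|\big]dt+dN, \tag{7}$$

where $N$ is a real local martingale with $d\langle N\rangle\le4K\chi|R|^2(\varepsilon^2+|R|^2/S)\,dt$.

*Step 2: estimates on $R$.* Minkowski's inequality gives $\|\int_0^s|u|\,dt\|_2\le m(s)$. Stop $R$ on leaving a ball and apply the Burkholder–Davis–Gundy and Young inequalities to (7). For the stopped process this gives

$$\mathbb E\sup_{[0,t]}|R|^2\le C(\rho^2+\varepsilon^2s+m(s)^2)+C\int_0^t\frac{\chi(l)}S\,\mathbb E|R(l)|^2dl .$$

By Gronwall's lemma, (6) and monotone convergence, $R^*=\sup_{[0,s)}|R|$ satisfies

$$\|R^*\|_2\le C\big(\rho+\varepsilon\sqrt s+m(s)\big). \tag{8}$$

In particular $N$ is a martingale.

We also need a bound with the exact leading constant. Let $\psi(t)=\exp(-\frac KS\int_0^t\chi)\,\mathbb E|R(t)|^2$. By (6) and (7), for $t'\le t<s$,

$$\psi(t')\le\rho^2+C\varepsilon^2t+2\Lambda\int_0^{t'}\sqrt\psi\;n .$$

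As a function of $t'$, the square root of the right side has derivative at most $\Lambda n(t')$. Hence

$$\|R(t)\|_2\le e^{C\tau}\big(\rho+C\varepsilon\sqrt t+\Lambda m(t)\big),$$

and therefore

$$\|k(t)\|_2\le e^{C\tau}\big[\Lambda(\phi m)'(t)+\dot\phi(t)(\rho+C\varepsilon\sqrt t)\big]. \tag{9}$$

*Step 3: the control.* Since $R^*<\infty$ a.s., $X(t)\to Y(s)$ as $t\uparrow s$. Set $X=Y$ on $[s,T]$. Then $X_T=Y_T$, because $s\le T-r$. The process $X$ solves the controlled equation with $c=c_0+c_1$, where

$$c_0=\sigma(X)^{-1}k\,1_{[0,s)}+u\,1_{[s,T]},\qquad c_1(t)=\sigma(X(t))^{-1}\big(Z(Y_t)-Z(X_t)\big).$$

Let $G_0^2=\mathbb E\int_0^s|c_0|^2dt$. By (9), and since $\rho=0$ in case (i),

$$G_0\le\kappa e^{C\tau}\sqrt J+C(\varepsilon+\rho/\sqrt s).$$

The distance $\|Y_t-X_t\|$ is at most $\max\{\delta,R^*\}$, and it vanishes for $t\ge s+r$. So (H2), (4) and (8) give

$$G_1:=\|c_1\|_{\mathcal H}\le C\big(\varepsilon+\rho/\sqrt S+\sqrt{\tau\mathcal E(s)}\big).$$

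Thus $c$ is admissible. Since $\|c_0\|_{\mathcal H}^2=G_0^2+A^2-\mathcal E(s)$,

$$\|c\|_{\mathcal H}^2-A^2\le G_0^2-\mathcal E(s)+2(A+G_0)G_1+G_1^2. \tag{10}$$

In case (i), use $\rho=0$, $e^{2C\tau}\le1+C'\tau$, $J\le4\mathcal E(s)$ and $\mathcal E(s)\le A^2$. These show that $G_0^2-\kappa^2J$ and the last two terms of (10) are each at most $C(A\sqrt{\tau\mathcal E(s)}+e_0)$.

In case (ii), we have $G_0^2+G_1^2\le C(\mathcal E(s)+\varepsilon^2+\rho^2/s)$. Writing $\rho/\sqrt S=\sqrt\tau\,\rho/\sqrt s$ and using Young's inequality,

$$AG_1\le C\big(\varepsilon A+\tau A^2+\rho^2/s+\mathcal E(s)\big).$$

Inserting these bounds in (10) finishes the proof. ∎

### 2.3. The optimal drift has little energy near time zero

**Lemma 6.** *For $0<\tau\le1$ we have $\mathcal E(\tau S)\le C(\tau^\theta A^2+e_0)$.*

*Proof.* Let $s=\tau S$. Lemmas 4 and 5(i) give

$$\mathcal E(s)\le\kappa^2J+C\big(A\sqrt{\tau\mathcal E(s)}+e_0\big). \tag{11}$$

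We first bound $J$. Put $\mu(t)=\int_0^tl^\beta n(l)^2dl$. By Cauchy–Schwarz, $m(t)^2\le t^{1-\beta}\mu(t)/(1-\beta)$. Using $(a+b)^2\le\frac{a^2}{1-\beta}+\frac{b^2}\beta$, we get

$$\big((t^\beta m)'\big)^2\le\frac{t^{2\beta}n^2}{1-\beta}+\beta t^{2\beta-2}m^2\le\frac{t^{2\beta}n^2+\beta t^{\beta-1}\mu}{1-\beta}=\frac{(t^\beta\mu)'}{1-\beta}.$$

Write $E(\tau)=\mathcal E(\tau S)$ and $F(\tau)=\int_0^\tau l^{\beta-1}E(l)\,dl$. Integrating the last inequality, and then integrating by parts in $\mu$, gives

$$J\le\frac{s^{-\beta}\mu(s)}{1-\beta}=\frac{E(\tau)-\beta\tau^{-\beta}F(\tau)}{1-\beta}.$$

Insert this in (11), use (3), and multiply by $(1-2\beta)/\beta$. The result is

$$\begin{aligned}(1-\beta)\tau^{-\beta}F&\le E+C\big(A\sqrt{\tau E}+e_0\big)\\&\le(1+C_0\tau^\beta)E+C_0\big(\tau^{1-\beta}A^2+e_0\big).\end{aligned}$$

Now $E=\tau^{1-\beta}F'$ and $(1+C_0\tau^\beta)^{-1}\ge1-C_0\tau^\beta$. Hence

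$$F'\ge\Big(\frac{1-\beta}\tau-C_0\tau^{\beta-1}\Big)F-C_0\big(A^2+\tau^{\beta-1}e_0\big).$$

So $G(\tau)=\tau^{\beta-1}e^{C_0\tau^\beta/\beta}F(\tau)$ satisfies

$$G'\ge-C\big(\tau^{\beta-1}A^2+\tau^{2\beta-2}e_0\big),\qquad G(1)\le CA^2 .$$

Integrate over $[\tau,1]$ and use $0<\beta<\frac12$. We obtain $G(\tau)\le C(A^2+\tau^{2\beta-1}e_0)$, and so

$$F(\tau)\le C\big(\tau^{1-\beta}A^2+\tau^\beta e_0\big).$$

For $\tau\le\frac12$, monotonicity of $E$ gives $F(2\tau)\ge(\log2)\,\tau^\beta E(\tau)$. The claim follows because $\theta=1-2\beta$. For $\tau>\frac12$ it follows from $E\le A^2$. ∎

### 2.4. Conclusion for regular coefficients

Let $\rho=|x(0)-y(0)|$. By Lemmas 5(ii) and 6, for each $\tau\in(0,1]$ there is a $c$ admissible from $x$ with

$$\|c\|_{\mathcal H}^2-A^2\le C_1\Big(\tau^\theta A^2+\frac{\rho^2}{\tau S}+\varepsilon A+\varepsilon^2\Big),\qquad C_1\ge1 .$$

Choose $\tau=(2C_1q)^{-\alpha}$, so that $C_1\tau^\theta=\frac1{2q}$. Also $C_1\varepsilon A\le\frac{A^2}{2q}+\frac12C_1^2q\varepsilon^2$. Since $1/q\le p-1$,

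$$\|c\|_{\mathcal H}^2-pA^2\le C\Big(q^\alpha\frac{\rho^2}S+q\varepsilon^2\Big).$$

Finally, $\rho\le\delta$ gives $\rho^2/S\le\rho^2/(T-r)+\varepsilon^2$. Lemma 4 now yields the theorem.

### 2.5. Removing the extra regularity

Assume only (H1)–(H3). Let $v_j$ and $\sigma_j$ be the convolutions of $v$ and $\sigma$ with a smooth probability density supported in the ball of radius $1/j$. By Jensen's inequality they satisfy (H1). For large $j$ they satisfy (H3) with $\lambda$ replaced by $\lambda_j=\lambda-\sqrt K\,w(1/j)$.

Let $\pi_j$ be piecewise linear interpolation on a grid of mesh $r/j$. Put $Z_j(x)=\mathbb EZ(\pi_jx+\Xi_j)$, where $\Xi_j$ has a smooth density on the finite-dimensional space $\pi_j\mathcal C$ and $\|\Xi_j\|\le1/j$. Since $\pi_j$ is a contraction, $Z_j$ satisfies (H2). Differentiating the density shows that $Z_j$ is Lipschitz.

The approximating coefficients converge uniformly on compact sets. Uniformly in $j$, they are bounded on bounded sets and satisfy

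$$\langle v_j(a),a\rangle\le\text{const}\,(1+|a|^2),\qquad |Z_j(x)|\le\text{const}\,(1+\|x\|).$$

So the corresponding solutions satisfy $\sup_j\mathbb E\sup_{t\le T}|X^j(t)|^2<\infty$, their laws are tight, and every limit point solves the martingale problem for (1).

Without drift, this martingale problem is well posed, because $\sigma\sigma^*$ is bounded, continuous and uniformly elliptic [11, Theorem 7.2.1]. The drift in (1) is bounded on bounded sets. Girsanov's theorem, applied up to exit times from balls, therefore gives uniqueness in law for (1). Hence $X^j_T\to X_T$ in law.

Apply §2.4 to the approximating equations, with $f$ bounded and continuous. The constants $C$ stay bounded as $\lambda_j\to\lambda$, and $\alpha_j\to\alpha$. Letting $j\to\infty$ proves Theorem 1. ∎

## 3. Proof of Theorem 2

Let $\Gamma(t)=t^{1-\beta}$, and let $\mathcal G\subset\mathbb R^2$ be its graph over $[0,1]$. By (3),

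$$\dot\Gamma(t)^2/\kappa^2=\theta t^{\theta-1},\qquad \Gamma(t)^2/t=t^\theta. \tag{12}$$

For integers $j,N\ge1$ define $s_j(a)=1+(\kappa-1)(1-j\operatorname{dist}(a,\mathcal G))_+$ and

$$v=(jN,0),\qquad \sigma(a)=\operatorname{diag}\Big(1,\ s_j\Big(\frac{a_1}{jN},\frac{a_2}N\Big)\Big).$$

Then (H3) holds. For fixed $j$ and large $N$, (H1) holds with $\gamma=1$. The rescaled process $(\zeta,\xi)=(X^1/(jN),X^2/N)$ solves

$$d\zeta=dt+\frac1{jN}\,dW^1,\qquad d\xi=\frac1N\,s_j(\zeta,\xi)\,dW^2 .$$

These coefficients are bounded and Lipschitz. By the Freidlin–Wentzell theorem [4, Theorem 5.6.7], as $N\to\infty$ the process satisfies a large deviation principle in $C([0,1];\mathbb R^2)$ with speed $N^2$. On $H^1$ paths with the prescribed initial point, the good rate function is

$$I_j(\zeta,\xi)=\frac12\int_0^1\Big(j^2(\dot\zeta-1)^2+\frac{\dot\xi^2}{s_j(\zeta,\xi)^2}\Big)dt .$$

Choose $f$ so that $f(X_{r+1})=1_{\{X^2(1)\ge N\}}$. Fix $t_0\in(0,1]$, and take the constant initial segments $x\equiv0$ and $y\equiv(0,N\Gamma(t_0))$.

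**Starting from $y$.** For $\eta>0$, the path $t\mapsto(t,\Gamma(t\vee t_0)+\eta t)$ lies in the open set $\{\xi(1)>1\}$. Let $\eta\downarrow0$ and use (12). The large deviation lower bound gives

$$\liminf_{N\to\infty}N^{-2}\log P_Tf(y)\ge-\tfrac12(1-t_0^\theta). \tag{13}$$

**Starting from $x$.** The upper bound gives

$$\limsup_{N\to\infty}N^{-2}\log P_Tf(x)\le-i_j,\qquad i_j=\min\{I_j:\ \zeta(0)=\xi(0)=0,\ \xi(1)\ge1\}. \tag{14}$$

The functionals $I_j$ increase with $j$, and the path $(t,t)$ shows that $i_j\le\frac12$. We claim that $i_\infty:=\lim_j i_j$ equals $\frac12$.

The minimizers lie in the compact set $\{I_1\le\frac12\}$. By lower semicontinuity and monotonicity, any limit point $(\zeta,\xi)$ satisfies $I_j(\zeta,\xi)\le i_\infty$ for all $j$. Hence $\zeta(t)=t$, and monotone convergence gives

$$2i_\infty\ge\int_0^1\dot\xi^2\big(\kappa^{-2}1_{\{\xi=\Gamma\}}+1_{\{\xi\ne\Gamma\}}\big)dt .$$

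Almost everywhere on $\{\xi=\Gamma\}$ we have $\dot\xi=\dot\Gamma$, so the integrand there is $\theta t^{\theta-1}$.

Let $t_1<t_2$ be the endpoints of a component of $\{\xi\ne\Gamma\}$. Then $\xi(t_1)=\Gamma(t_1)$ and $\xi(t_2)\ge\Gamma(t_2)$. Two applications of Cauchy–Schwarz give

$$\int_{t_1}^{t_2}\dot\xi^2\,dt\ge\frac{(\Gamma(t_2)-\Gamma(t_1))^2}{t_2-t_1}\ge\frac{\Gamma(t_2)^2}{t_2}-\frac{\Gamma(t_1)^2}{t_1}=\int_{t_1}^{t_2}\theta t^{\theta-1}dt,$$

where $\Gamma(0)^2/0$ is read as $0$. Summing, $2i_\infty\ge\int_0^1\theta t^{\theta-1}dt=1$, which proves the claim.

**Conclusion.** We have $f^p=f$ and $\|x-y\|^2=N^2t_0^{1+\theta}$. Insert (13) and (14) in (2) and let $j\to\infty$. With $b=t_0^\theta$ this gives

$$c_p\ge\frac{pb-(p-1)}{2b^{1+\alpha}} .$$

Choose $b=\frac{1+\alpha}{\alpha q}$, which is at most $1$ because $p\le1+\alpha$. Then

$$c_p\ge\frac p{2(1+\alpha)}\Big(\frac\alpha{1+\alpha}\Big)^\alpha q^\alpha\ge\frac{p\,q^\alpha}{2e(1+\alpha)} .\qquad∎$$

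## 4. Proof of Theorem 3

### 4.1. The inequality

Fix $h\in\mathcal A(g)$ with $h\ge0$, and put $U(t)=(L\|h_t\|-\dot h(t))_+$. Let $X$ solve (1) from $x$. For $\eta>0$, let $Y$ solve

$$dY(t)=[v(Y(t))+Z(Y_t)-u(t)]\,dt+dW(t),\qquad Y_0=y,$$

where

$$u(t)=U(t)\,\frac{D(t)}{\eta\vee|D(t)|},\qquad D=Y-X .$$

The added drift is Lipschitz in $Y(t)$ with integrable constant $U/\eta$, so this equation has a unique strong solution.

Let $e(t)=\sup_{[-r,t]}(|D|-h)_+$. The process $D$ is absolutely continuous on $[0,T]$. At almost every $t$ with $|D(t)|-h(t)>\eta$, dissipativity of $v$ gives

$$\frac d{dt}(|D|-h)\le L\|D_t\|-U-\dot h\le L(\|D_t\|-\|h_t\|)\le L\,e(t).$$

Since $|D|=h$ on $[-r,0]$, it follows that $e(t)\le\eta+L\int_0^te$. As $h_T=0$, Gronwall's lemma gives $\|Y_T-X_T\|\le\eta\exp(LT)$.

Let $M=\exp(\int_0^T\langle u,dW\rangle-\frac12\int_0^T|u|^2dt)$. Since $\int_0^T|u|^2dt\le\Phi(h)$, we have $\mathbb EM^q\le\exp(\frac12q(q-1)\Phi(h))$. By Girsanov's theorem and Hölder's inequality,

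$$(P_Tf(y))^p=\big(\mathbb E[Mf(Y_T)]\big)^p\le\exp\big(\tfrac q2\Phi(h)\big)\,\mathbb Ef^p(Y_T).$$

For bounded continuous $f$, let $\eta\downarrow0$ and take the infimum over $h$. This proves (a).

### 4.2. Optimality

Write $\mathcal J=\mathcal J_T(g)$ and $\mathcal C_1=C([-r,0];\mathbb R)$. Suppose that (2) holds with $H=\frac q2\mathcal J'$ for all the equations in (b). Fix $\eta>0$. We show that $\mathcal J'\ge\mathcal J-\eta$.

*Step 1: $\Phi(h)\ge\mathcal J$ for every $h\in\mathcal A(g)$, of any sign.*

It suffices to show $\Phi(h)\ge\Phi(h^+)$. Almost everywhere on $\{h\ge0\}$, the integrand for $h^+$ is at most the integrand for $h$.

Let $(t_1,t_2)$ be a component of $\{h<0\}$. Then $h(t_1)=h(t_2)=0$, and $b(t)=L\|h^+_t\|$ is nonincreasing on $[t_1,t_2]$. By convexity and integration by parts,

$$\int_{t_1}^{t_2}(L\|h_t\|-\dot h)_+^2\,dt\ge\int_{t_1}^{t_2}(b^2-2b\dot h)\,dt=\int_{t_1}^{t_2}b^2dt+2\int_{t_1}^{t_2}h\,db\ge\int_{t_1}^{t_2}b^2dt .$$

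The last integral is the contribution of this interval to $\Phi(h^+)$.

*Step 2: a nearly extremal linear equation.* We find a Lipschitz map $\ell:[0,T]\to\mathcal C_1^*$ with $\|\ell_t\|\le L$ such that

$$\int_0^T(\ell_t(h_t)-\dot h)^2dt\ge\mathcal J-\eta\qquad\text{for all }h\in\mathcal A(g). \tag{15}$$

Let $\mathcal B=\{h\in\mathcal A(g):\|\dot h\|_{L^2(0,T)}\le R_0\}$. This set is convex and weakly compact in $H^1(0,T)$. By Gronwall's lemma we can fix $R_0$ so large that $\mathcal B$ is nonempty and the left side of (15) exceeds $\mathcal J$ for all $h\in\mathcal A(g)\setminus\mathcal B$ and all $\ell$ with $\|\ell_t\|\le L$.

Let $\mathcal K$ be the convex set of pairs of Lipschitz maps $\omega:[0,T]\to(0,\infty)$ and $k:[0,T]\to\mathcal C_1^*$ with $\|k_t\|\le L\omega(t)$. Put

$$\Psi(h;\omega,k)=\int_0^T\big(2k_t(h_t)-2\omega\dot h-\omega^2\big)dt .$$

For fixed $h$, the map $t\mapsto h_t$ is uniformly continuous. Interpolating norming functionals linearly on a fine time grid therefore shows that

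$$\sup_{\mathcal K}\Psi(h;\cdot)=\sup_\omega\int_0^T\big(2\omega(L\|h_t\|-\dot h)-\omega^2\big)dt=\Phi(h).$$

The function $\Psi$ is affine and weakly continuous in $h$, and concave in $(\omega,k)$. Since $\mathcal B$ is weakly compact, Ky Fan's minimax theorem and Step 1 give

$$\sup_{\mathcal K}\min_{\mathcal B}\Psi=\min_{\mathcal B}\Phi\ge\mathcal J .$$

Choose $(\omega,k)$ with $\min_{\mathcal B}\Psi\ge\mathcal J-\eta$, and set $\ell=k/\omega$. Since $2\omega a-\omega^2\le a^2$ for every real $a$, (15) follows.

*Step 3: approximation by autonomous equations.* Extend $\ell$ to $\mathbb R$ by constants. For $(\xi,\zeta)\in\mathcal C_1\times\mathcal C_1$ define

$$v_j=(0,j^2),\qquad Z_j(\xi,\zeta)=\Big(\frac L{L+\operatorname{Lip}(\ell)/j}\;\ell_{\zeta(0)/j^2}\big((-j)\vee\xi\wedge j\big),\ 0\Big).$$

Then $v_j$ is dissipative and $Z_j$ is $L$-Lipschitz. From either of the initial segments $0$ and $(g,0)$, the second coordinate of the solution is $j^2t+W^2(t)$. After division by $j^2$ it converges to $t$, uniformly on $[0,T]$. By Gronwall's lemma, the first coordinate converges a.s. uniformly to the solution of

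$$d\xi(t)=\ell_t(\xi_t)\,dt+dW^1(t). \tag{16}$$

Hence (2), with $H=\frac q2\mathcal J'$, holds for (16) with initial segments $0$ and $g$. By monotone convergence it extends to all nonnegative continuous $f$.

*Step 4: the Gaussian computation.* For $u\in L^2(0,T)$, let $\mathsf Su\in\mathcal C_1$ be the terminal segment of the solution of $\dot h=\ell_t(h_t)+u$, $h_0=0$. Let $\Delta$ be the terminal segment of the solution of $\dot h=\ell_t(h_t)$, $h_0=g$.

Started from $0$, the terminal segment $\xi_T$ of (16) is centred Gaussian, and $\operatorname{Var}\varphi(\xi_T)=\|\mathsf S^*\varphi\|_{L^2}^2$ for $\varphi\in\mathcal C_1^*$. Started from $g$, the terminal segment is $\xi_T+\Delta$. Taking $f=e^\varphi$ in (2) gives

$$p\,\varphi(\Delta)-\tfrac12p(p-1)\|\mathsf S^*\varphi\|_{L^2}^2\le\tfrac q2\mathcal J'.$$

Optimizing over multiples of $\varphi$ yields $\varphi(\Delta)^2\le\mathcal J'\|\mathsf S^*\varphi\|_{L^2}^2$ for all $\varphi$. By the Riesz representation theorem there is $u\in L^2(0,T)$ with $\mathsf Su=\Delta$ and $\|u\|_{L^2}^2\le\mathcal J'$.

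The solution of $\dot h=\ell_t(h_t)-u$, $h_0=g$, then has terminal segment $0$, so it lies in $\mathcal A(g)$. By (15),

$$\mathcal J'\ge\|u\|_{L^2}^2\ge\mathcal J-\eta .$$

Since $\eta>0$ was arbitrary, this proves (b). ∎
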